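\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Supports of Radon transforms]{Supports of planar Radon transforms are spectra of operator pencils}
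\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-empty compact set of lines in the plane is the support of the Radon transform of a compactly supported distribution if and only if it is the spectrum of a pencil of two self-adjoint operators. This solves the uniqueness problem of planar tomography for arbitrary open sets of measured lines. Uniqueness holds exactly when it is certified by one polynomial, which also gives an inversion formula and stability estimates. When uniqueness fails, we describe the null space and the exact region where the signal cannot be recovered.
\end{abstract}

\keywords{Radon transform; incomplete data; polynomial hull; Weyl calculus; shearlets}

\maketitle

\section{Introduction}

Directional multiscale systems are useful in tomography because each of their elements looks at a signal through a small family of lines. Bartolucci, De Mari, De Vito and Odone \cite{BDDO} traced this back to an intertwining property of the Radon transform $\cR$. They showed that a shearlet coefficient of $f$ is the integral of $\cR f$ against a window in the space of lines, so that the shearlet reproducing formula inverts $\cR$.

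That formula needs all the coefficients, hence all the lines. In practice the detector is too short, some angles are out of reach, or opaque objects block part of the beam. Two questions then precede any method of inversion. Do the measured lines determine the signal? If not, at which points do they determine it? In this paper we answer both questions in the plane, with no assumption on the shape of the set of measured lines.

To state the answers, write $(\theta,t)$ for the line $x_1\cos\theta+x_2\sin\theta=t$. Given a bounded operator $A=A_1+iA_2$ on a Hilbert space, with $A_1,A_2$ self-adjoint, put
\[
A(\theta)=A_1\cos\theta+A_2\sin\theta,\qquad
\Sigma(A)=\{(\theta,t): t\in\spec A(\theta)\},
\]
where $\spec$ denotes the spectrum. If $A$ is a complex number, $\Sigma(A)$ consists of the lines through that point. If $A$ is a non-normal $2\times2$ matrix, it consists of the tangents to an ellipse. Our main result, Theorem~\ref{main}, says that the sets
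\begin{equation}\label{intro1}
\supp\cR f,\qquad f\ne0 \text{ a compactly supported distribution},
\end{equation}
are exactly the sets $\Sigma(A)$. Infinite-dimensional operators cannot be replaced by matrices here, not even approximately (Proposition~\ref{matrices}).

Suppose now that $f$ is supported in a compact convex set $D$ and that $\cR f$ is measured on an open set $\Omega$. Let $X$ be the set of lines that meet $D$ and are not in $\Omega$. We regard lines as points of $\C^2$ by means of
\[
w=e^{2i\theta},\qquad \zeta=2te^{i\theta}.
\]
Our second result, Theorem~\ref{alt}, is that the data determine $f$ if and only if there is a polynomial $h(w,\zeta)$ with
\begin{equation}\label{cert}
h(0,\zeta)\equiv1,\qquad |h|<1\ \text{ on } X.
\end{equation}
For each degree this is a finite-dimensional convex condition. The polynomial $h$ gives an explicit inversion formula. It also shows that uniqueness always comes with H\"older stability on every compact region all of whose lines are measured (Theorem~\ref{inv}).

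The third result, Theorem~\ref{blind}, concerns an open set $U$ of missing lines. It parametrizes the null space, and it shows that the value $f(x)$ at a point $x\in\C=\R^2$ is undetermined exactly when the disc
\begin{equation}\label{disc}
\Delta_x=\{(w,x+w\bar x):|w|<1\}
\end{equation}
meets the polynomial hull of a compact subset of $U$.

These theorems have concrete consequences.
\begin{enumerate}[a)]
\item If a data set determines $f$, then so does its part in arbitrarily short angular ranges around finitely many directions (Corollary~\ref{finite}).
\item If only the lines through finitely many small obstacles are missing, then $f$ is determined everywhere except near the segments joining the obstacles (Corollary~\ref{obst}). The classical support theorem gives this only outside their convex hull.
\item Condition \eqref{cert} also gives uniqueness from the shearlet coefficients that can be computed from the data, and for the attenuated Radon transform with any smooth attenuation (Corollaries~\ref{shear} and~\ref{att}).
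\end{enumerate}

Much is known for particular data sets. There is uniqueness from complete projections in infinitely many directions \cite{SSW}. There are the support theorem and its local forms \cite{He,St,BQ}, and sufficient conditions for truncated projections \cite{DNCK}; see \cite{CD} for a survey of the data sufficiency problem. Microlocal analysis tells which singularities are visible \cite{Qu}, and this underlies shearlet methods for limited angles \cite{Bu}, but it does not decide uniqueness.

The closest work concerns the interior problem, where one measures the lines meeting a set $K\subset D$. For discs uniqueness fails \cite{Na}. Boman \cite{Bo} proved that a Radon transform can be supported on the tangents to a convex curve only if the curve is an ellipse, and conjectured that uniqueness fails in every interior problem. We recall, but have not been able to consult, a preprint of H\"agg \cite{Ha} that disproves this conjecture: for convex $K$ and $D$, uniqueness fails exactly when an ellipse fits between them. We claim no novelty for that criterion, whose symmetric case reappears below as an example, and we do not use it. We know of no earlier necessary and sufficient condition for general data sets.

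Our contribution is to connect the general problem with several established tools. The coordinates $(w,\zeta)$ come from twistor theory \cite{LM,BP}. Proposition~\ref{model} is a form of the Agler--Young model of $\Gamma$-isometries \cite{AY}. The distributions attached to $A$ are those of the Weyl calculus \cite{An,SW}. The inversion formula is of Carleman type \cite{Ai}. Lemma~\ref{lacuna} combines Krein's idea of strong stability \cite{YS} with the contour deformations used for lacunas of hyperbolic equations \cite{BY,ABG}.

Section~\ref{prelim} collects the facts we need on lines, pencils and the operator model. Section~\ref{results} contains the main results. Appendix~\ref{appA} shows that matrices do not suffice, and two technical proofs are deferred to Appendix~\ref{appB}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We identify $\R^2$ with $\C$ and write $\T$ for the unit circle, with normalized measure. The space of compactly supported distributions on $\R^2$ is $\cE'$, and $\widehat f(\xi)=\langle f,e^{-2\pi i\xi\cdot x}\rangle$.

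An \emph{operator} is a bounded operator on a non-zero separable complex Hilbert space, whose scalar product $(\cdot,\cdot)$ is linear in the first variable. We use
\[
A(\theta)=\tfrac12(e^{-i\theta}A+e^{i\theta}A^*)
\]
also for complex $\theta$. The same notation applies to a point $x\in\C$, so that $x(\theta)=x_1\cos\theta+x_2\sin\theta$.

\subsection{The Radon transform}
The space of lines $\M$ is the set of real pairs $(\theta,t)$ modulo $(\theta,t)\sim(\theta+\pi,-t)$. We integrate functions on $\M$ over $[0,2\pi]\times\R$ against $\D\theta\D t/2\pi$. For $K\subset\C$, the set of lines meeting $K$ is $K^\vee$. For $X\subset\M$ we put
\[
X_\theta=\{t:(\theta,t)\in X\},\qquad X^\eps=\{(\theta,t+s):(\theta,t)\in X,\ |s|\le\eps\}.
\]

The Radon transform of $f\in\cE'$ is the distribution on $\M$ given by
\[
\langle\cR f,\varphi\rangle=\langle f,\cR^\#\varphi\rangle,\qquad
\cR^\#\varphi(x)=\frac1{2\pi}\int_0^{2\pi}\varphi(\theta,x(\theta))\D\theta .
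\]
It is supported in $(\supp f)^\vee$. For integrable $f$ it is the function of line integrals. Its slice at $\theta$ is the push-forward of $f$ by $x\mapsto x(\theta)$, which has Fourier transform $\tau\mapsto\widehat f(\tau e^{i\theta})$. The slice of a convolution is the convolution of the slices. Hence, if $\eta\in C_c^\infty$ is supported in $|x|\le\eps$,
\begin{equation}\label{moll}
\supp\cR(f*\eta)\subset(\supp\cR f)^\eps .
\end{equation}
We fix radial mollifiers $\eta_\eps\ge0$ supported in $|x|\le\eps$, with $\eta_\eps(0)>0$.

\begin{defn}
A \emph{ghost} in $X\subset\M$ is a non-zero $f\in\cE'$ with $\supp\cR f\subset X$.
\end{defn}

Let $P_y(x)=(2\pi)^{-1}y(y^2+|x|^2)^{-3/2}$, $y>0$, be the Poisson kernel. The mean of $(y+ix(\theta))^{-1}$ over $\theta$ is $(y^2+|x|^2)^{-1/2}$. Differentiating in $y$ gives
\begin{equation}\label{poisson}
2\pi(P_y*f)(x)=\bigl\langle\cR f,\ \re\,(y+i(t-x(\theta)))^{-2}\bigr\rangle .
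\end{equation}

\subsection{Complex coordinates}
The functions $w=e^{2i\theta}$ and $\zeta=2te^{i\theta}$ identify $\M$ with
\[
\{(w,\zeta)\in\C^2:\ |w|=1,\ \bar\zeta=\bar w\zeta\}.
\]
A line contains $x$ if and only if $\zeta=x+w\bar x$. Thus $\{x\}^\vee$ is the boundary of the disc \eqref{disc}. Translation by $x$ acts on $\M$ as the polynomial automorphism $(w,\zeta)\mapsto(w,\zeta+x+w\bar x)$.

Let $\cP=\C[w,\zeta]$. The algebra $\bigcup_n w^{-n}\cP$ is closed under conjugation on $\M$, so it is dense in $C(X)$ for every compact $X\subset\M$. Averaging over $w\in\T$, we find
\begin{equation}\label{mom}
\cR^\#q(x)=q(0,x)\quad(q\in\cP),\qquad
\cR^\#(w^{-k}\zeta^{j+k})=\tbinom{j+k}{k}x^j\bar x^k .
\end{equation}
In particular, $\cR$ is injective on $\cE'$, and
\begin{equation}\label{ann}
\langle\cR f,wq\rangle=0,\qquad q\in\cP .
\end{equation}
These are one half of the classical moment conditions. The polynomial hull $\widehat X$ of a compact set $X\subset\C^2$ is the set of points at which $|q|\le\max_X|q|$ for all $q\in\cP$.

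\subsection{Pencils and their Weyl distributions}
The set $\Sigma(A)\subset\M$ is compact and non-empty. In complex coordinates it is
\[
\Sigma(A)=\{(w,\zeta):|w|=1,\ \zeta\in\spec(A+wA^*)\},
\]
because $2e^{i\theta}A(\theta)=A+wA^*$. The Hausdorff distance between the spectra of two self-adjoint operators is at most the norm of their difference. Therefore
\begin{equation}\label{lip}
\Sigma(B)\subset\Sigma(A)^{\|B-A\|},\qquad
\operatorname{dist}_H(\spec A(\theta),\spec A(\theta'))\le\|A\|\,|\theta-\theta'| .
\end{equation}
Note also that $\|A\|\le2\max_{\Sigma(A)}|t|$.

\begin{lemma}\label{weyl}
For an operator $A$ and vectors $u,v$, there is $f_{u,v}\in\cE'$ with
\begin{equation}\label{fuv}
\widehat{f_{u,v}}(\xi)=\bigl(e^{-2\pi i(\xi_1A_1+\xi_2A_2)}u,v\bigr).
\end{equation}
It is supported in every compact convex set $D$ such that $\Sigma(A)\subset D^\vee$. Its Radon transform is the measure, supported in $\Sigma(A)$, given by
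\begin{equation}\label{Rfuv}
\langle\cR f_{u,v},\varphi\rangle=\frac1{2\pi}\int_0^{2\pi}\bigl(\varphi(\theta,A(\theta))u,v\bigr)\D\theta .
\end{equation}
Let $f_A=\sum_n2^{-n}f_{e_n,e_n}$, where $(e_n)$ is an orthonormal basis. Then $\cR f_A$ is a positive measure with support $\Sigma(A)$, and $\cR(f_A*\eta_\eps)>0$ at every point of $\Sigma(A)$.
\end{lemma}

\begin{proof}
The right side of \eqref{fuv} is entire. Since $\|e^T\|\le e^{\max\spec\re T}$, its modulus at $\xi+i\xi'$ is at most $\|u\|\|v\|\exp(2\pi\max_{x\in D}\xi'\cdot x)$. The Paley--Wiener--Schwartz theorem gives the first two claims.

Restricting \eqref{fuv} to $\xi=\tau e^{i\theta}$ shows that the slice at $\theta$ is the spectral measure of $A(\theta)$ for the pair $u,v$. This is \eqref{Rfuv}.

If $\varphi\ge0$ is continuous and positive at $(\theta_0,t_0)\in\Sigma(A)$, then $\varphi(\theta_0,A(\theta_0))$ is a non-zero positive operator. So $\sum2^{-n}(\varphi(\theta,A(\theta))e_n,e_n)$, which is continuous in $\theta$, is positive at $\theta_0$. This gives the support of $\cR f_A$. The same argument applied to the function $t\mapsto\cR\eta_\eps(\theta_0,t_0-t)$ gives the last claim.
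\end{proof}

\begin{example}[Truncated projections]
Every non-negative quadratic form $Q(\theta)$ in $(\cos\theta,\sin\theta)$ equals $|\lambda(\theta)|^2$ for a complex linear form $\lambda$. The pencil
\[
A(\theta)=\begin{bmatrix}0&\lambda(\theta)\\ \overline{\lambda(\theta)}&0\end{bmatrix}
\]
has $\Sigma(A)=\{t^2=Q(\theta)\}$, the set of tangents to a centred, possibly degenerate, ellipse. The ghost $f_A$ is invisible on all the lines that cross this ellipse.
\end{example}

We need to take limits of pencils. Given a bounded sequence of operators $A^{(n)}$, possibly on different spaces, let $A$ be its class in the $C^*$-algebra of bounded sequences modulo norm-null sequences. Represent the unital $C^*$-algebra generated by $A$ faithfully on a separable Hilbert space. We call $A$ the \emph{limit operator}. If $\omega_n$ are states on the operators of the $n$-th space, their limit along a free ultrafilter defines a state on this algebra.

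\begin{lemma}\label{limit}
Let $A$ be the limit operator of $(A^{(n)})$. A line belongs to $\Sigma(A)$ if and only if each of its neighbourhoods meets infinitely many of the sets $\Sigma(A^{(n)})$.
\end{lemma}

\begin{proof}
The element $A(\theta)-t$ is invertible if and only if $\liminf\operatorname{dist}(t,\spec A^{(n)}(\theta))>0$. By \eqref{lip}, this means that some neighbourhood of $(\theta,t)$ misses $\Sigma(A^{(n)})$ for all large $n$.
\end{proof}

The next lemma, in the spirit of the Motzkin--Taussky theorem, is used only in Corollary~\ref{obst} and Appendix~\ref{appA}.

\begin{lemma}\label{normal}
Let $F=\{z_1,\dots,z_m\}\subset\C$ and $\Sigma(A)\subset F^\vee$. Then $A=\sum z_j\Pi_j$, where the $\Pi_j$ are orthogonal projections with sum $1$. Whenever the numbers $z_l(\theta)$ are distinct,
\begin{equation}\label{lagr}
\Pi_j=\prod_{l\ne j}\frac{A(\theta)-z_l(\theta)}{z_j(\theta)-z_l(\theta)} .
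\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{lagr} is the spectral projection of $A(\theta)$ at $z_j(\theta)$, so it is bounded in $\theta$. It is also a homogeneous polynomial of degree $m-1$ in $(\cos\theta,\sin\theta)$, divided by a product of $m-1$ real linear forms. Boundedness forces the denominator to divide the numerator, so the quotient is constant. Then $A(\theta)=\sum z_j(\theta)\Pi_j$ for all $\theta$.
\end{proof}

\subsection{The operator model}
We now produce a pencil from a measure on $\M$.

\begin{proposition}\label{model}
Let $\mu\ne0$ be a finite positive measure on $\M$ with compact support, and let $H$ be the closure of $\cP$ in $L^2(\mu)$. Suppose that there are $w_0$ with $|w_0|<1$ and $s\in L^2(\mu)$, non-zero $\mu$-almost everywhere, such that $s\perp(w-w_0)H$. Put $E=H\ominus wH$.

Then $L^2(\mu)=\bigoplus_{n\in\mathbb Z}w^nE$ and $H=\bigoplus_{n\ge0}w^nE$. Moreover, there is an operator $A$ on $E$ such that, under the resulting identification $L^2(\mu)=L^2(\T,E)$, multiplication by any $\varphi\in C(\M)$ becomes multiplication by $\varphi(\theta,A(\theta))$. In particular, $\supp\mu=\Sigma(A)$.
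\end{proposition}

\begin{proof}
Multiplication by $w$ is unitary on $L^2(\mu)$ and preserves $H$. The Wold decomposition reads
\[
H=\bigoplus_{n\ge0}w^nE\ \oplus\ H_\infty,\qquad H_\infty=\bigcap_{n\ge0}w^nH .
\]
The space $H_\infty$ is invariant under $w$, $\bar w$ and $\zeta$, hence under all continuous functions. So $H_\infty=(w-w_0)H_\infty$, which is orthogonal to $s$. For $g\in H_\infty$ we get $\int\varphi g\bar s\D\mu=0$ for all continuous $\varphi$, whence $g=0$. Thus $H_\infty=0$. Since $\bigcup_nw^{-n}H$ is dense in $L^2(\mu)$, both decompositions follow, and $E\ne0$.

Let $e\in E$ and $g\in H$. Since $\bar\zeta=\bar w\zeta$,
\[
(\zeta e,w^2g)=(e,w\zeta g)=0 .
\]
Hence $\zeta e\in E\oplus wE$, and $\zeta e=Ae+wBe$ for bounded operators $A,B$ on $E$. For $e'\in E$,
\[
(Be,e')=(\zeta e,we')=(e,\zeta e')=(e,Ae'),
\]
so $B=A^*$. Thus $\zeta$ acts on $L^2(\T,E)$ as $A+wA^*=2e^{i\theta}A(\theta)$.

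This proves the claim about $\varphi$ for polynomials in $w,\bar w,\zeta$. Uniform approximation on $\supp\mu\cup\Sigma(A)$ extends it to continuous $\varphi$. Finally, multiplication by $\varphi$ is zero if and only if $\varphi$ vanishes on $\supp\mu$, and also if and only if $\varphi$ vanishes on $\Sigma(A)$.
\end{proof}

\begin{corollary}\label{measure}
If a non-zero complex measure $\nu$ on $\M$ has compact support and annihilates $w\cP$, then $\supp\nu=\Sigma(A)$ for some operator $A$.
\end{corollary}

\begin{proof}
Write $\nu=\bar s\mu$ with $\mu=|\nu|$ and $|s|=1$, and take $w_0=0$.
\end{proof}

\section{The Support Theorem and its consequences}\label{results}

\subsection{The main Theorem}

\begin{theorem}\label{main}
For a non-empty compact set $X\subset\M$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X=\supp\cR f$ for some $f\in\cE'$;
\item $X=\Sigma(A)$ for some operator $A$;
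\item $X=\supp\cR f$ for some $f\in\cE'$ such that $\cR f$ is a positive measure.
\end{enumerate}
Moreover, every $f$ as in {\rm(iii)} has the form $f_{u,u}$ for an operator $A$ with $\Sigma(A)=X$.
\end{theorem}

\begin{proof}
Lemma~\ref{weyl} gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial.

Assume (i). The smooth functions $g_n=\cR(f*\eta_{1/n})$ converge to $\cR f$ as distributions, so they are non-zero for large $n$. By \eqref{ann} and Corollary~\ref{measure}, $\supp g_n=\Sigma(A^{(n)})$ for some operators $A^{(n)}$. These sets lie in $X^{1/n}$ by \eqref{moll}, so the $A^{(n)}$ are uniformly bounded. Every open set that meets $X$ also meets $\supp g_n$ for all large $n$. By Lemma~\ref{limit}, the limit operator satisfies $\Sigma(A)=X$.

Finally, let $\mu=\cR f$ be positive. By \eqref{ann}, Proposition~\ref{model} applies with $w_0=0$ and $s=1$, and the constant function $u=1$ belongs to $E$. Then \eqref{Rfuv} gives
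\[
\langle\cR f,\varphi\rangle=(\varphi u,u)_{L^2(\mu)}=\langle\cR f_{u,u},\varphi\rangle ,
\]
so that $f=f_{u,u}$.
\end{proof}

\subsection{Uniqueness and inversion}
We call $h\in\cP$ a \emph{certificate} for a compact set $X\subset\M$ if it satisfies \eqref{cert}.

\begin{theorem}\label{alt}
For every compact $X\subset\M$, exactly one of the following holds:
\begin{enumerate}[\rm(I)]
\item $X$ contains some $\Sigma(A)$. Then there is a ghost in $X$, and there is a ghost of class $C_c^\infty$ in $X^\eps$ for every $\eps>0$.
\item $X$ has a certificate. Then there is no ghost in $X^\eps$ for small $\eps>0$.
\end{enumerate}
In particular, let $D\subset\C$ be compact and convex and let $\Omega\subset\M$ be open. The map $f\mapsto\cR f|_\Omega$ is injective on the distributions supported in $D$ if and only if $D^\vee\setminus\Omega$ has a certificate.
\end{theorem}

\begin{proof}
Suppose that $X$ has no certificate. Then $X\ne\emptyset$, and the constant $1$ has distance $1$ from $w\cP$ in $C(X)$. By the Hahn--Banach theorem there is a measure $\mu$ on $X$ of norm $1$ that annihilates $w\cP$ and satisfies $\int\D\mu=1$. By Corollary~\ref{measure}, $\supp\mu=\Sigma(A)$ for some $A$. The ghosts in (I) are $f_A$ and $f_A*\eta_\eps$.

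Suppose instead that $h$ is a certificate for $X$, hence for $X^\eps$ when $\eps$ is small. If $\Sigma(A)\subset X^\eps$ and $\|u\|=1$, then $\cR f_{u,u}$ is a probability measure on $X^\eps$. By \eqref{mom} the integral of $h$ against it is $1$, which is impossible. So $X^\eps$ contains no $\Sigma(A)$, and by Theorem~\ref{main} there is no ghost in it.

For the last statement, recall from Lemma~\ref{weyl} that $f_A$ is supported in $D$ when $\Sigma(A)\subset D^\vee$.
\end{proof}

\begin{corollary}\label{finite}
Let $X$ be compact and have a certificate. There are finitely many angles $\theta_1,\dots,\theta_m$ with the following property: if $f\in\cE'$ and $\cR f$ vanishes near each line $(\theta_j,t)\notin X$, $1\le j\le m$, then $f=0$.
\end{corollary}

\begin{proof}
Take a dense sequence of angles with $\theta_1=0$ and $\theta_2=\pi/2$. If the claim fails for every $m$, Theorem~\ref{main} gives operators $A^{(m)}$ with $\spec A^{(m)}(\theta_j)\subset X_{\theta_j}$ for $j\le m$. The conditions for $j=1,2$ bound their norms. By \eqref{lip}, every neighbourhood of $X$ contains $\Sigma(A^{(m)})$ for large $m$. The limit operator then has $\Sigma(A)\subset X$, contrary to Theorem~\ref{alt}.
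\end{proof}

\begin{example}[Truncated projections, continued]
Let $0\le a\le b$ be continuous and $\pi$-periodic, and let $X=\{a(\theta)\le|t|\le b(\theta)\}$. There is a ghost in $X$ if and only if $a^2\le Q\le b^2$ for some quadratic form $Q$. We have seen that this is sufficient. Conversely, if $\Sigma(A)\subset X$, take $Q(\theta)=\|A(\theta)e\|^2$ for any unit vector $e$.

For instance, let $D=[-1,1]^2$, and measure the lines that meet $(-r,r)^2$. Then $b=|\cos\theta|+|\sin\theta|$ and $a=rb$. If $r\le1/\sqrt2$, the form $Q=1$ gives a ghost. If $r>1/\sqrt2$ there is none, since
\[
4r^2\le A(\pi/4)^2+A(-\pi/4)^2=A_1^2+A_2^2\le2
\]
is impossible. This argument uses the truncated data only in two arbitrarily short angular ranges, around $\pm\pi/4$.
\end{example}

A certificate also reconstructs the signal. Replacing $h$ by a power, we may assume that $|h|\le1/8$ on $X$. For integers $N,k\ge0$ put
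\[
\kappa_{N,k}=\sum_{l=0}^k\binom{N+k}{l}(1-h)^lh^{N+k-l}.
\]

\begin{theorem}\label{inv}
Let $D$ be compact and convex, let $\Omega$ be open, and let $h$ be a certificate for $X=D^\vee\setminus\Omega$, normalized as above. For every $f\in L^1$ supported in $D$ and all $j,k\ge0$,
\begin{equation}\label{formula}
\int f(x)\,x^j\bar x^k\D x=\binom{j+k}{k}^{-1}\lim_{N\to\infty}\int_\Omega\cR f\cdot w^{-k}\zeta^{j+k}\kappa_{N,k}.
\end{equation}
There are $C>0$ and $\alpha\in(0,1]$, independent of $f$, such that
\begin{equation}\label{stab1}
|\widehat f(\xi)|\le Ce^{C|\xi|}\,\|\cR f\|_{L^1(\Omega)}^\alpha\|f\|_1^{1-\alpha},\qquad\xi\in\R^2 .
\end{equation}
If $K$ is compact and $K^\vee\subset\Omega$, there are $C>0$ and $\beta\in(0,1]$ such that, for all $f\in C^2$ supported in $D$,
\begin{equation}\label{stab2}
\max_K|f|\le C\|\cR f\|_{C^2(\Omega)}+C\|\cR f\|_{L^1(\Omega)}^\beta\|f\|_1^{1-\beta}.
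\end{equation}
\end{theorem}

\begin{proof}
By the binomial theorem, $1-\kappa_{N,k}$ is divisible by $(1-h)^{k+1}$, hence by $w^{k+1}$. So \eqref{mom} and \eqref{ann} give, for every $N$,
\begin{equation}\label{exact}
\binom{j+k}{k}\int f\,x^j\bar x^k\D x=\int_{D^\vee}\cR f\cdot w^{-k}\zeta^{j+k}\kappa_{N,k}.
\end{equation}
On $X$ we have $|\kappa_{N,k}|\le2^{N+k}2^k8^{-N}=4^{k-N}$, which proves \eqref{formula}.

On $D^\vee$ we have $|\kappa_{N,k}|\le b^{N+k}$, where $b=\max_{D^\vee}(|h|+|1-h|)\ge1$. Let $\|f\|_1=1$ and $\eps=\|\cR f\|_{L^1(\Omega)}$, so that $0<\eps\le1$ by Theorem~\ref{alt}. Choose the largest $N\ge0$ with $(4b)^N\le1/\eps$. Then
\[
b^N\eps\le4^{-N}\le4\eps^\alpha,\qquad\alpha=\log4/\log(4b).
\]
By \eqref{exact}, $|\int f\,x^j\bar x^k\D x|\le C^{j+k+1}\eps^\alpha$. Expanding $e^{-2\pi i\xi\cdot x}=e^{-\pi i\bar\xi x}e^{-\pi i\xi\bar x}$ in a power series gives \eqref{stab1}. The estimate \eqref{stab2} is proved in Appendix~\ref{appB}.
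\end{proof}

\subsection{The null space and the blind set}
Let $U\subset\M$ be an open set of missing lines, and suppose that $\cR f$ is known in a neighbourhood of $\M\setminus U$. The null space of this problem is
\[
\cN(U)=\{f\in C_c^\infty(\R^2):\supp\cR f\subset U\}.
\]
We call $x$ \emph{blind} for $U$ if $f(x)\ne0$ for some $f\in\cN(U)$. By \eqref{moll}, the blind points are exactly the points in the supports of the ghosts in $U$. Indeed, if $x\in\supp f$, then $(f*\eta)(x)\ne0$ for test functions $\eta$ supported in arbitrarily small discs around $0$. The same notion therefore applies to non-smooth signals.

The hardest part of the description of the blind set is the following lemma, proved in Appendix~\ref{appB}.

\begin{lemma}\label{lacuna}
Suppose that $B+wB^*$ is invertible for all $|w|<1$ and all $B$ in a norm neighbourhood of $A$. Then, in operator norm,
\[
\lim_{y\downarrow0}\int_0^{2\pi}(y+iA(\theta))^{-2}\D\theta=0 .
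\]
\end{lemma}

\begin{theorem}\label{blind}
Let $U\subset\M$ be open. A non-zero $f\in C_c^\infty(\R^2)$ belongs to $\cN(U)$ if and only if $f=f_{u,v}$ for an operator $A$ with $\Sigma(A)\subset U$. Moreover, the following are equivalent for $x\in\C$:
\begin{enumerate}[\rm(a)]
\item $x$ is blind for $U$;
\item there are $A$ with $\Sigma(A)\subset U$ and $w$ with $|w|<1$ such that $(A-x)+w(A-x)^*$ is not invertible;
\item $\Delta_x$ meets $\widehat X$ for some compact $X\subset U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Smooth functions of the stated form are in $\cN(U)$ by Lemma~\ref{weyl}. Conversely, let $f\in\cN(U)$ be real and non-zero. By Theorem~\ref{main}, $\supp\cR f=\Sigma(A)$ for some $A$. For small $\eps$, the function $g=f_A*\eta_\eps$ lies in $\cN(U)$, and $\cR g$ is non-negative and strictly positive on $\Sigma(A)$. So, for large $C$,
\[
f=(f+Cg)-Cg
\]
is a difference of two elements of $\cN(U)$ with non-negative Radon transforms. By Theorem~\ref{main}, each has the form $f_{u,u}$ for an operator whose set $\Sigma$ lies in $U$. Direct sums of operators account for finite linear combinations, and hence also for complex $f$.

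For the equivalences we may translate and assume that $x=0$. By \eqref{poisson}, \eqref{Rfuv} and $A(\theta+\pi)=-A(\theta)$,
\begin{equation}\label{Pfuv}
4\pi^2(P_y*f_{u,v})(0)=\int_0^{2\pi}\bigl((y+iA(\theta))^{-2}u,v\bigr)\D\theta .
\end{equation}

(a)$\Rightarrow$(b). Suppose that (b) fails, and let $f=f_{u,v}\in\cN(U)$ with $\Sigma(A)\subset U$. By \eqref{lip}, $\Sigma(B)\subset U$ for all $B$ near $A$, so Lemma~\ref{lacuna} applies. Then \eqref{Pfuv} gives $f(0)=\lim_{y\downarrow0}(P_y*f)(0)=0$.

(b)$\Rightarrow$(c). Let $0\in\spec(A+w_0A^*)$ with $|w_0|<1$, and let $q\in\cP$. For $|w|=1$ the operator $A+wA^*$ is normal, so
\[
\|q(w,A+wA^*)\|\le\max_{\Sigma(A)}|q| .
\]
By the maximum principle, the same holds at $w_0$. The spectral mapping theorem gives $|q(w_0,0)|\le\max_{\Sigma(A)}|q|$. Thus $(w_0,0)$ lies in the hull of $\Sigma(A)$.

(c)$\Rightarrow$(a). Let $(w_0,0)\in\widehat X$ with $|w_0|<1$. By the Hahn--Banach theorem there is a probability measure $\mu$ on $X$ with $\int q\D\mu=q(w_0,0)$ for all $q\in\cP$. The function $1\in H$ is orthogonal to $(w-w_0)H$ and to $\zeta H$. Proposition~\ref{model} gives an operator $A$ with $\Sigma(A)\subset X$, and identifies $H$ with the Hardy space $H^2(\T,E)$.

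The first orthogonality says that $1$ corresponds to $e/(1-\bar w_0w)$ for some non-zero $e\in E$. The second then gives $((A+w_0A^*)e',e)=0$ for all $e'\in E$. Thus $A^*e=-\bar w_0Ae$. With $u=Ae$ we obtain
\[
A(\theta)e=c(\theta)u,\qquad c(\theta)=\tfrac12(e^{-i\theta}-\bar w_0e^{i\theta})\ne0 .
\]

If $u=0$, then $f_{e,e}$ is a non-zero multiple of $\delta_0$, and $0$ is blind. If $u\ne0$, let $e_\theta\ne0$ be the component of $e$ orthogonal to $\ker A(\theta)$. The function $t^2(y+it)^{-2}$ has modulus at most $1$ and tends to $-1$ for $t\ne0$. So \eqref{Pfuv} gives
\begin{align*}
4\pi^2(P_y*f_{u,u})(0)&=\int_0^{2\pi}\frac{\bigl(A(\theta)^2(y+iA(\theta))^{-2}e,e\bigr)}{|c(\theta)|^2}\D\theta\\
&\longrightarrow-\int_0^{2\pi}\frac{\|e_\theta\|^2}{|c(\theta)|^2}\D\theta<0\qquad(y\downarrow0).
\end{align*}
Since $P_y\to0$ smoothly away from the origin, $0\in\supp f_{u,u}$. Hence $0$ is blind.
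\end{proof}

\begin{corollary}\label{obst}
Let $F\subset\C$ be finite, let $S$ be the union of the segments $[z,z']$ with $z,z'\in F$, and let $U_\eps$ be the set of lines at distance less than $\eps$ from $F$. The blind set of $U_\eps$ contains $S$. It lies in any given neighbourhood of $S$ once $\eps$ is small enough.
\end{corollary}

\begin{proof}
The points of $F$ are clearly blind. For a point inside a segment, use a rigid motion to assume that the point is $0$ and that the endpoints are real numbers $z<0<z'$. The matrix $A=\left[\begin{smallmatrix}z&\eps\\0&z'\end{smallmatrix}\right]$ has $\Sigma(A)\subset U_\eps$. The determinant $\det(A+wA^*)=zz'(1+w)^2-\eps^2w$ has a zero in $(-1,0)$, so (b) holds.

Now let $x_n$ be blind for $U_{1/n}$. These points are bounded, by Theorem~\ref{blind} and Lemma~\ref{weyl}. It suffices to show that, if $x_n\to x$, then $x\in S$, and we may assume $x=0$.

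Subtracting $x_n$ from the operators given by (b), we get $A^{(n)}$ and $|w_n|<1$ such that $T_n=A^{(n)}+w_nA^{(n)*}$ is not invertible. We may assume that $w_n\to w$. Choose unit vectors $e_n$ such that $\|T_ne_n\|$ or $\|T_n^*e_n\|$ is at most $(1-|w_n|)/n$. Then $|(A^{(n)}e_n,e_n)|\le1/n$.

By Lemma~\ref{limit}, the limit operator has $\Sigma(A)\subset F^\vee$, so $A=\sum z_j\Pi_j$ by Lemma~\ref{normal}. Let $\omega$ be a limit of the vector states of the $e_n$. Then $\omega(A)=0$, and $\omega(T^*T)=0$ for the normal operator $T=A+wA^*$. The weights $\omega(\Pi_j)$ thus form a probability measure on $F$ with barycentre $0$, carried by $\{z:z+w\bar z=0\}$. This set is a line or a point, so $0\in S$.
\end{proof}

\subsection{Shearlet coefficients and attenuated data}
Let $\cR^{\rm aff}f(v,t)=\int f(t-vy,y)\D y$. For $v=\tan\theta$ and $|\theta|<\pi/2$, this equals $\cos\theta\,\cR f(\theta,t\cos\theta)$, so $(v,t)$ is a chart on the non-horizontal lines.

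Fix $\chi,\phi\in C_c^\infty(\R)$, where $\chi\ne0$ has at least two vanishing moments and $\int\phi\ne0$. Define the shearlet $\psi$ by $\widehat\psi(\xi)=|\xi_1|^{-1}\widehat\chi(\xi_1)\phi(\xi_2/\xi_1)$. By \cite{BDDO}, the shearlet coefficients of $f\in L^1\cap L^2$ are
\begin{equation}\label{bddo}
\mathcal S_\psi f(b,s,a)=|a|^{-5/4}\iint\cR^{\rm aff}f(v,t)\,
\overline{\chi\Bigl(\frac{t-b_1-vb_2}{a}\Bigr)\phi\Bigl(\frac{v-s}{|a|^{1/2}}\Bigr)}\D t\D v .
\end{equation}
We call a coefficient \emph{measured} if the window in \eqref{bddo} is supported in $\Omega$.

\begin{corollary}\label{shear}
Let $D$ be compact and convex, let $\Omega$ be open and put $X=D^\vee\setminus\Omega$. If $X$ has a certificate, the measured shearlet coefficients determine every $f\in L^2$ supported in $D$. If the interior of $X$ contains some $\Sigma(A)$, they do not.
\end{corollary}

\begin{proof}
In the second case, all the measured coefficients of $f_A*\eta_\eps$ vanish for small $\eps$, and this function is supported in $D$.

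In the first case, suppose that all the measured coefficients of $f$ vanish. Let $N$ be the order of the first non-zero moment of $\chi$. As $a\downarrow0$, the function $a^{-N-3/2}\chi(t/a)\phi(v/\sqrt a)$ tends to a non-zero multiple of $\partial_t^N\delta$. Taking $b_2=0$ in \eqref{bddo}, we conclude that $\partial_t^N\cR^{\rm aff}f=\cR^{\rm aff}\partial_1^Nf$ vanishes on the non-horizontal lines of $\Omega$.

If $\partial_1^Nf\ne0$, then $\supp\cR\partial_1^Nf=\Sigma(A)$ for some $A$. By \eqref{lip}, this set is the closure of its non-horizontal part, so it lies in $X$. This contradicts Theorem~\ref{alt}. Hence $\partial_1^Nf=0$, and $f=0$.
\end{proof}

For real $a\in C_c^\infty(\R^2)$, the attenuated Radon transform of $f\in C_c^\infty(\R^2)$ is the function on oriented lines
\[
\cR_af(\theta,t)=\int_\R f\bigl((t+is)e^{i\theta}\bigr)\exp\Bigl(-\int_s^\infty a\bigl((t+ir)e^{i\theta}\bigr)\D r\Bigr)\D s .
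\]
We use two known facts. The map $\cR_a$ is injective on $C_c^\infty$ \cite{No}. There is a continuous nowhere vanishing function $\rho(\theta,t)$, depending only on $a$, such that $G=\rho\,\cR_af$ satisfies $\iint G\,t^me^{ik\theta}\D t\D\theta=0$ for all integers $k>m\ge0$ \cite[Section~II.6]{Na}.

\begin{corollary}\label{att}
Let the compact set $X$ have a certificate. If $f\in C_c^\infty(\R^2)$ and $\cR_af$ vanishes on both orientations of every line outside $X$, then $f=0$.
\end{corollary}

\begin{proof}
Let $G_+$ and $G_-$ be the even and odd parts of $G$ under $(\theta,t)\mapsto(\theta+\pi,-t)$. Then $G_+$ and $e^{-i\theta}G_-$ are functions on $\M$ supported in $X$. Both annihilate $w\cP$, since $w^l\zeta^m=2^mt^me^{i(2l+m)\theta}$ and $2l+m-1>m$ for $l\ge1$. By Corollary~\ref{measure} and Theorem~\ref{alt}, both vanish. Hence $\cR_af=0$.
\end{proof}

\begin{remark}
Let $X$ be a compact set of hyperplanes in $\R^d$. Formula \eqref{fuv} gives a ghost in $X$ whenever there are self-adjoint $A_1,\dots,A_d$ with $\spec(n\cdot A)\subset X_n$ for all unit vectors $n$.

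Conversely, suppose that the hyperplanes of $X$ with normal in one fixed two-dimensional subspace, regarded as lines in it, have a certificate. The same polynomial works for $X^\eps$ and for nearby subspaces. The Fourier transform of a mollified ghost would vanish on all these subspaces, hence on an open set, so there is no ghost in $X$. For $d\ge3$ we have not found a condition that is both necessary and sufficient.
\end{remark}

\appendix

\section{Matrices do not suffice}\label{appA}

For a matrix $B$, the set $\Sigma(B)$ is the real algebraic curve $\det(t-B(\theta))=0$. One might expect such curves to account for every failure of uniqueness. They do not.

\begin{proposition}\label{matrices}
There is an open set $U\subset\M$ such that $\cN(U)\ne\{0\}$, although $U$ contains $\Sigma(B)$ for no finite matrix $B$.
\end{proposition}

\begin{proof}
Let $F$ consist of $z_1=-1$, $z_2=1$, $z_3=2$ and $z_4=i$. Exactly four lines $L$ contain two or more of these points: the real axis and three lines through $z_4$. On each $L$ choose a point $y_L\notin F$ that splits $F\cap L$ into two groups, with index sets $I_L^\pm$. On the real axis take $\{1\}$ and $\{2,3\}$; on the other lines take $\{j\}$ and $\{4\}$.

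Let $\theta_L$ be a normal angle of $L$, and put
\[
\gamma_L=\{(\theta,y_L(\theta)):|\theta-\theta_L|\le\tau_0\}.
\]
Choose $\tau_0\in(0,1)$ so small that no line of $\gamma_L$ meets $F\setminus L$, and so that the numbers $z_j(\theta_L\pm\tau_0)$ are distinct for each choice of sign.

\emph{An operator that avoids the arcs.} Let $E=\bigoplus_{j=1}^4E_j$ with $E_j=\ell^2$, and let $Z$ act on $E_j$ as multiplication by $z_j$. Put $E_L^\pm=\bigoplus_{j\in I_L^\pm}E_j$ and $E_L=E_L^+\oplus E_L^-$. Since all these spaces are infinite-dimensional, there is a self-adjoint $J_L$ that interchanges $E_L^+$ and $E_L^-$ isometrically and vanishes on $E_L^\perp$. Define
\[
V=\sum_Le^{i\theta_L}J_L,\qquad A=Z+\eps V .
\]

Two different lines share at most one point of $F$, so the compression of $J_{L'}$ to $E_L$ is zero for $L'\ne L$. With $\tau=\theta-\theta_L$, the compression of $(A-y_L)(\theta)$ to $E_L$ is therefore
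\[
T=\Lambda\sin\tau+\eps J_L\cos\tau .
\]
Here $\Lambda$ is diagonal and invertible, with opposite signs on $E_L^+$ and $E_L^-$. The operator $\operatorname{sgn}\Lambda$ anticommutes with $J_L$. So, for unit $e\in E_L$,
\[
\|Te\|\ge|\re(Te,(\operatorname{sgn}\Lambda)e)|\ge c|\sin\tau| .
\]
Also $\|Te\|\ge\eps\cos\tau-C|\sin\tau|$. Together these give $\|T^{-1}\|\le C/\eps$ for $|\tau|\le\tau_0$.

The compression of $(A-y_L)(\theta)$ to $E_L^\perp$ has uniformly bounded inverse for small $\eps$, and the off-diagonal blocks are $O(\eps)$. The Schur complement is thus $T+O(\eps^2)$, which is invertible. In the notation of Corollary~\ref{obst}, for small $\eps$ we get
\[
\Sigma(A)\subset U^{(\eps)}:=U_{2\eps\|V\|}\setminus\bigcup_L\gamma_L .
\]
This set is open, so $\cN(U^{(\eps)})\ne\{0\}$.

\emph{No matrix avoids the arcs.} Suppose that $\Sigma(B^{(n)})\subset U^{(\eps_n)}$ for matrices $B^{(n)}$ and $\eps_n\to0$. By Lemmas~\ref{limit} and~\ref{normal}, the limit operator is $\sum z_j\Pi_j$. Let $\omega$ be the limit of the normalized traces along a free ultrafilter, and put $m_j=\omega(\Pi_j)$, so that $\sum m_j=1$.

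By \eqref{lagr}, whenever the $z_l(\theta)$ are distinct, the proportion of eigenvalues of $B^{(n)}(\theta)$ near $z_j(\theta)$ tends to $m_j$ along the ultrafilter. The number of eigenvalues above $y_L(\theta)$ is constant along $\gamma_L$. Between the two ends of $\gamma_L$, the points of $F\cap L$ change side and the other points of $F$ do not. Hence $\sum_{I_L^+}m_j=\sum_{I_L^-}m_j$ for each $L$, that is,
\[
m_1=m_2+m_3,\qquad m_1=m_2=m_3=m_4 .
\]
This forces all $m_j$ to vanish, a contradiction. So $U=U^{(\eps)}$ has the required properties for small $\eps$.
\end{proof}

\section{Other proofs}\label{appB}

\begin{proof}[Proof of Lemma~\ref{lacuna}]
Write $A'(\theta)$ for the derivative in $\theta$. We have
\[
A=e^{i\theta}(A(\theta)+iA'(\theta)),\qquad A(\theta+z)=A(\theta)\cos z+A'(\theta)\sin z .
\]

\emph{Step 1.} If $\delta\in(0,1)$ is small, no real $\theta$ and unit vector $e$ satisfy both
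\[
\|A(\theta)e\|\le\delta\qquad\text{and}\qquad|(A'(\theta)e,e)|\le\delta .
\]
Suppose that they do. Put $T=A'(\theta)-(A'(\theta)e,e)$ and $r=-A(\theta)e-i\delta Te$. Then $(r,e)$ is real, so
\[
Kv=(v,e)r+(v,r)e-(r,e)(v,e)e
\]
defines a self-adjoint operator with $Ke=r$ and $\|K\|\le3\|r\|$. Let $S=A(\theta)+K$ and $B=e^{i\theta}(S+iT)$. Then $\|B-A\|\le C\delta$, where $C$ depends only on $\|A\|$, and $(S+i\delta T)e=0$. For $w=e^{2i\theta}(1-\delta)/(1+\delta)$, the operator $B+wB^*$ is a scalar multiple of $S+i\delta T$. For small $\delta$ this contradicts the hypothesis.

\emph{Step 2.} There are $c,C>0$ and a smooth $2\pi$-periodic function $s:\R\to[-1,1]$ such that
\begin{equation}\label{mourre}
s(\theta)A'(\theta)+CA(\theta)^2\ge c,\qquad\theta\in\R .
\end{equation}
Fix $\theta$, and consider the spectral subspace of $A(\theta)$ for $[-\delta,\delta]$. Its unit sphere is connected or empty. By Step~1 there is a sign $\sigma$ such that $\sigma(A'(\theta)e,e)\ge\delta$ on this sphere. On the orthogonal complement, $A(\theta)^2\ge\delta^2$. So $\sigma A'(\theta)+CA(\theta)^2\ge\delta/2$ for large $C$. This persists for nearby angles with $\delta/4$ in place of $\delta/2$, and a finite partition of unity gives \eqref{mourre}.

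\emph{Step 3.} Fix $\tau_0\in(0,1)$ with $C\tau_0^2\|A\|^2<c$. We claim that
\[
N=A(\theta)-i\tau s(\theta)A'(\theta)-iy
\]
is invertible for real $\theta$, $0\le\tau\le\tau_0$, $y\ge0$ and $(\tau,y)\ne(0,0)$. For a unit vector $e$,
\[
\|A(\theta)e\|\le\|(A(\theta)-iy)e\|\le\|Ne\|+\tau\|A\| .
\]
By \eqref{mourre},
\[
\|Ne\|\ge-\im(Ne,e)\ge y+\tau\bigl(c-C(\|Ne\|+\tau\|A\|)^2\bigr).
\]
If $\|Ne\|$ could tend to $0$, we would get $0\ge y+\tau(c-C\tau^2\|A\|^2)>0$. So $N$ is bounded below. The same argument applies to $N^*$, and the claim follows.

\emph{Step 4.} Let $J(y)=\int_0^{2\pi}(A(\theta)-iy)^{-2}\D\theta$, which is minus the integral in the statement. It is self-adjoint, because $A(\theta+\pi)=-A(\theta)$.

Define $\lambda_\tau(\theta)$ by $\tanh\lambda_\tau=\tau s$. Then
\[
A(\theta-i\lambda_\tau)=\cosh\lambda_\tau\,\bigl(A(\theta)-i\tau sA'(\theta)\bigr).
\]
By Step~3, for $y>0$ we may deform the contour in $\C/2\pi\mathbb Z$ through the curves $\theta\mapsto\theta-i\lambda_\tau(\theta)$ to the curve $\Gamma$ with $\tau=\tau_0$. On $\Gamma$ the operator $A(z)$ itself is invertible. Hence $J(y)$ converges in norm to $J_0=\int_\Gamma A(z)^{-2}\D z$. Since $J_0=J_0^*$ and $A(z)^*=A(\bar z)$,
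\[
2J_0=\Bigl(\int_\Gamma+\int_{\bar\Gamma}\Bigr)A(z)^{-2}\D z=\Bigl(\int_{\Gamma_+}+\int_{\Gamma_-}\Bigr)A(z)^{-2}\D z ,
\]
where $\Gamma_\pm$ are the Lipschitz curves $\theta\mapsto\theta\pm i|\lambda_{\tau_0}(\theta)|$.

The operator $A(z)$ is invertible on $\Gamma_+\subset\Gamma\cup\bar\Gamma$. By hypothesis it is also invertible for $\im z>0$, where
\[
A(z)^{-2}=4w(A+wA^*)^{-2},\qquad w=e^{2iz}.
\]
This tends to $0$ as $\im z\to+\infty$. Translating $\Gamma_+$ upwards shows that the integral over $\Gamma_+$ is zero. The integral over $\Gamma_-$ is its adjoint, so $J_0=0$.
\end{proof}

\begin{proof}[Proof of \eqref{stab2}]
Let $\|f\|_1=1$ and $\eps=\|\cR f\|_{L^1(\Omega)}\le1$. Choose an open neighbourhood $V$ of $K$ and a cut-off function $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ on $V^\vee$. Inserting $\cR f=\chi_0\cR f+(1-\chi_0)\cR f$ in \eqref{poisson} gives
\[
(P_y*f)(x)=u_1(x,y)+u_2(x,y).
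\]
Since $(y+it)^{-2}=\partial_t^2\log(y+it)$, two integrations by parts show that $|u_1(x,y)|\le C\|\cR f\|_{C^2(\Omega)}$ for $x\in K$ and $0<y\le1$.

The kernel in \eqref{poisson} is harmonic in $(x,y)$ wherever it is finite. Therefore $u_2$ extends harmonically to the connected open set
\[
W=\{y>0\}\cup(V\times\R)\subset\R^3 .
\]
It is bounded on each compact subset of $W$, uniformly in $f$.

The Fourier transform of $P_y$ is $e^{-2\pi y|\xi|}$. So, on a fixed ball at sufficiently large height $y$, \eqref{stab1} gives $|P_y*f|\le C\eps^\alpha$. On the same ball $|u_1|\le C\eps$, and thus $|u_2|\le C\eps^\alpha$. The three-balls inequality for harmonic functions, applied along finitely many chains of balls in $W$, gives $|u_2|\le C\eps^\beta$ on $K\times\{0\}$ for some $\beta\in(0,1]$. Letting $y\downarrow0$ proves \eqref{stab2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} J.~Agler and N.~J.~Young, A model theory for $\Gamma$-contractions, J. Operator Theory 49 (2003).

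\bibitem{Ai} L.~Aizenberg, \emph{Carleman's Formulas in Complex Analysis}, Kluwer, 1993.

\bibitem{An} R.~F.~V.~Anderson, The Weyl functional calculus, J. Funct. Anal. 4 (1969).

\bibitem{ABG} M.~F.~Atiyah, R.~Bott and L.~G{\aa}rding, Lacunas for hyperbolic differential operators with constant coefficients I, Acta Math. 124 (1970).

\bibitem{BDDO} F.~Bartolucci, F.~De~Mari, E.~De~Vito and F.~Odone, Radon transform intertwines shearlets and wavelets, Appl. Comput. Harmon. Anal. 47 (2019).

\bibitem{BY} J.~Bazer and D.~H.~Y.~Yen, Lacunas of the Riemann matrix of symmetric-hyperbolic systems in two space variables, Comm. Pure Appl. Math. 22 (1969).

\bibitem{BP} J.~Bohr and G.~P.~Paternain, The transport Oka--Grauert principle for simple surfaces, J. \'Ec. polytech. Math. 10 (2023).

\bibitem{Bo} J.~Boman, A hypersurface containing the support of a Radon transform must be an ellipsoid. I, J. Geom. Anal. 31 (2021); II, J. Inverse Ill-Posed Probl. 29 (2021).

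\bibitem{BQ} J.~Boman and E.~T.~Quinto, Support theorems for real-analytic Radon transforms, Duke Math. J. 55 (1987).

\bibitem{Bu} T.~A.~Bubba, G.~Kutyniok, M.~Lassas, M.~M\"arz, W.~Samek, S.~Siltanen and V.~Srinivasan, Learning the invisible: a hybrid deep learning-shearlet framework for limited angle computed tomography, Inverse Problems 35 (2019).

\bibitem{CD} R.~Clackdoyle and M.~Defrise, Tomographic reconstruction in the 21st century, IEEE Signal Process. Mag. 27 (2010).

\bibitem{DNCK} M.~Defrise, F.~Noo, R.~Clackdoyle and H.~Kudo, Truncated Hilbert transform and image reconstruction from limited tomographic data, Inverse Problems 22 (2006).

\bibitem{Ha} C.~H\"agg, preprint on an ellipse criterion for the planar interior Radon problem, 2026 (cited from memory).

\bibitem{He} S.~Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{LM} C.~LeBrun and L.~J.~Mason, Zoll manifolds and complex surfaces, J. Differential Geom. 61 (2002).

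\bibitem{Na} F.~Natterer, \emph{The Mathematics of Computerized Tomography}, SIAM, 2001.

\bibitem{No} R.~G.~Novikov, An inversion formula for the attenuated X-ray transformation, Ark. Mat. 40 (2002).

\bibitem{Qu} E.~T.~Quinto, Singularities of the X-ray transform and limited data tomography in $\R^2$ and $\R^3$, SIAM J. Math. Anal. 24 (1993).

\bibitem{SW} R.~Schwonnek and R.~F.~Werner, The Wigner distribution of $n$ arbitrary observables, J. Math. Phys. 61 (2020).

\bibitem{SSW} K.~T.~Smith, D.~C.~Solmon and S.~L.~Wagner, Practical and mathematical aspects of the problem of reconstructing objects from radiographs, Bull. Amer. Math. Soc. 83 (1977).

\bibitem{St} R.~S.~Strichartz, Radon inversion---variations on a theme, Amer. Math. Monthly 89 (1982).

\bibitem{YS} V.~A.~Yakubovich and V.~M.~Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\end{thebibliography}

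\end{document}
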